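\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bzero}{\mathbf0}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Div}{div}

\title{\bfseries Singular Sets in Parabolic Homogenization\\
by Induction on the Vanishing Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

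\begin{abstract}
We give a short proof of a theorem of X.~Chen on parabolic equations whose
periodic coefficients oscillate at scale $\eps$. If the corrector matrix is
nondegenerate, the singular set of a solution satisfies a Hausdorff bound in
parabolic dimension $n$ and a codimension-two Minkowski bound, both uniformly
in $\eps$. The hypotheses and conclusions are unchanged. The proof needs no
frequency function, no doubling inequality uniform in $\eps$, and no earlier
estimate for singular sets. A linear almost-conservation law for the leading
Taylor coefficients drives an induction on the vanishing order of a caloric
limit. The same induction treats the scales above and below $\eps$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper concerns the singular set $S(u)=\{u=0,\ \nabla_xu=0\}$ of a
real-valued weak solution of
\begin{equation}\label{eq:main}
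\partial_tu_\eps-\Div(A_\eps\nabla u_\eps)=0,\qquad
A_\eps(x,t)=A(x/\eps,t/\eps^2),\qquad \eps>0,
\end{equation}
in $n\ge1$ space dimensions. Chen \cite{Chen} recently bounded the size of
this set independently of $\eps$. Our purpose is to give a simpler proof.

The hypotheses on $A=A(y,s)$ are those of \cite{Chen}.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item \textbf{Ellipticity.} $A$ is real and symmetric, and
$\lambda I\le A\le\Lambda I$ with $\lambda>0$.
\item \textbf{Regularity.}
$|A(y,s)-A(y',s')|\le L_A(|y-y'|+|s-s'|^{1/2})$.
\item \textbf{Periodicity.} $A$ is periodic under
$\mathcal L\times T\mathbb Z$, where $\mathcal L\subset\R^n$ is a lattice of
full rank and $T>0$.
\end{enumerate}
Let $Y$ be a period cell. The correctors $\chi=(\chi_1,\dots,\chi_n)$ are the
periodic mean-zero solutions of
$\partial_s\chi_k-\Div(A(e_k+\nabla\chi_k))=0$. Put
$\mathcal J_A=I+(\partial_i\chi_k)_{i,k}$ and
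$\widehat A=|Y|^{-1}\int_YA\mathcal J_A$.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em,start=4]
\item \textbf{Normalization.} $\widehat A+\widehat A^T=2I$.
\item \textbf{Nondegeneracy.} For some $\mu>0$, we have
$|\mathcal J_A(y,s)\xi|\ge\mu|\xi|$ for all $y,s,\xi$.
\end{enumerate}
The data $n,\lambda,\Lambda,L_A,\mathcal L,T,\mu$ are fixed throughout, and
every constant may depend on them.

For $\z=(x,t)$ let $Q(\z,r)=B(x,r)\times(t-r^2,t+r^2)$, and let
$\mathcal H_P^k$ be the Hausdorff measure of the metric that has these balls.
The only assumption on the solution is
\begin{equation}\label{eq:rough}
\sup_{\sigma\in[-4,4]}
\frac{\int_{B_6\times[-36,\sigma]}u_\eps^2\dd x\dd t}
{\int_{B_{1/2}}u_\eps^2(x,\sigma)\dd x}\le\Theta_0<\infty,
\end{equation}
where a quotient with zero denominator counts as $+\infty$.

\begin{theorem}[{\cite[Theorem~1.1]{Chen}}]\label{thm:measure}
Assume \textup{(A1)--(A5)}. Every solution of \eqref{eq:main} in
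$Q(\bzero,6)$ that satisfies \eqref{eq:rough} obeys
\[
\mathcal H_P^n\bigl(S(u_\eps)\cap Q(\bzero,1/2)\bigr)\le C(\Theta_0),
\]
with a constant that does not depend on $\eps$.
\end{theorem}

We also recover the stronger Minkowski form, at all radii.

\begin{theorem}[{\cite[Theorem~1.2]{Chen}}]\label{thm:minkowski}
Under the same hypotheses, let $E_\eps=S(u_\eps)\cap Q(\bzero,1/2)$ and
$Q(E_\eps,r)=\bigcup_{\z\in E_\eps}Q(\z,r)$. Then
\[
\mathcal H_P^{n+2}\bigl(Q(E_\eps,r)\bigr)\le C(\Theta_0)r^2
\qquad(0<r\le1),
\]
with a constant that does not depend on $\eps$.
\end{theorem}

\begin{remark}
As in \cite{Chen}, the constant comes from compactness and is not explicit.
That paper also contains a uniform doubling theorem, and an example in which
Theorem~\ref{thm:minkowski} fails without (A5). We neither use nor reprove
these.
\end{remark}

In the elliptic case, Han \cite{Han94} stratified the singular set by the
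invariant subspaces of leading Taylor polynomials. Han--Hardt--Lin \cite{HHL}
used compactness to bound its measure for smooth coefficients.
Naber--Valtorta \cite{NV} proved the codimension-two Minkowski bound for
Lipschitz coefficients. They stop where the frequency drops, project the
stopping balls onto an almost invariant plane, and induct on the frequency.
Under a doubling assumption, Huang--Jiang \cite{HJ} and Jiang--Wang \cite{JW}
extended this scheme to H\"older and Dini coefficients. Lin--Shen \cite{LS}
carried it over to periodic homogenization by controlling the turning of an
approximate tangent polynomial down to scale $\eps$. For harmonic functions,
Foster--Greilhuber--Jiang--Wang \cite{FGJW} have obtained the sharp Hausdorff
bound by a different method, which relies on analyticity.

For a fixed parabolic equation, the Minkowski bound is due to
Hallgren--Koirala--Ma \cite{HKM}. They use neck decompositions, allow
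lower-order terms, and also prove rectifiability. The only previous proof of
Theorems~\ref{thm:measure} and \ref{thm:minkowski} that we know is the one in
\cite{Chen}. Below scale $\eps$ it invokes \cite{HKM}. Above that scale it
develops a parabolic version of \cite{LS}. This requires uniform doubling,
propagation and drop of truncated Gaussian doubling indices, full-space
caloric approximations, a turning estimate, a comparison of polynomials at
different centers, and a cover by two families of balls.

Our proof keeps the outline of \cite{NV,LS,Chen}: stop, project, and induct.
Three changes remove the machinery just listed, as well as the appeal to
\cite{HKM}.

First, we induct on the vanishing order $m$ of the caloric limit of a
sequence of counterexamples. Its leading polynomial $P$ serves at all nearby
centers and scales. Only exact symmetries of this one polynomial are needed.

Second, we stop at the scale where the bound $\sup_{Q(\z,r)}|u|\le Kr^m$ first
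fails. While it holds, the averaged Taylor coefficients of degree $m$ are
almost conserved (Proposition~\ref{prop:leading}). This linear statement
replaces the turning estimates of \cite{LS,Chen}. It also supplies the lower
bounds for which doubling is normally used. Blow-ups far above the stopping
scale equal $P$, while blow-ups at the scale where the bound fails vanish to
order less than $m$.

Third, the argument only requires the equation to be close to one with
constant coefficients, with errors summable over the scales. This is true
both as $\eps\to0$ and as $\eps\to\infty$, so the microscopic estimate comes
from the same induction.

Several classical devices appear along the way. The compactness method in
homogenization is due to Avellaneda--Lin \cite{AL87}, and
Lemma~\ref{lem:weak} uses Tartar's oscillating test functions (see
\cite{BLP}). Extracting a leading polynomial by means of a fundamental
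solution goes back to Bers \cite{Bers}; see \cite{AV,Han98} for parabolic
equations. The choice of scale in Lemma~\ref{lem:middle} is in the spirit of
Simon \cite{Simon}. Apart from classical theory, we quote two results: the
uniform Lipschitz estimate of Geng--Shen \cite{GS}, and unique continuation
for a fixed equation \cite{EFV}.

Section~\ref{sec:compactness} states these results and proves compactness.
Section~\ref{sec:leading} contains the conservation law, and
Section~\ref{sec:geometry} two elementary geometric lemmas. The induction and
the proofs of both theorems occupy Section~\ref{sec:cover}.

\subsection{Notation and definitions}\label{sec:notation}

For $\z=(x,t)$ and $r>0$ put
\[
\begin{gathered}
|\z|=\max\{|x|,|t|^{1/2}\},\qquad D_r\z=(rx,r^2t),\qquad
Q^-(\z,r)=B(x,r)\times(t-r^2,t],\\
\|u\|_{\z,r}=\sup_{Q(\z,r)}|u|,\qquad T_{\z,r}u(\y)=u(\z+D_r\y).
\end{gathered}
\]
When $\z=\bzero$ we write $Q_r$, $\|u\|_r$ and $T_ru$. Distances and H\"older
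seminorms $[u]_\gamma$ refer to the metric $|\z-\z'|$, and $\nabla$ is the
spatial gradient.

An \emph{$\eps$-solution} is a solution of \eqref{eq:main} for some $A$
satisfying (A1)--(A5). We call $\eps$ its \emph{parameter}. The matrix $A$
may vary along a sequence of solutions, and subsequences are not relabeled.
The hypotheses are invariant under translation of $A$, so $T_{\z,r}$ maps
$\eps$-solutions to $(\eps/r)$-solutions.

Let $\cN(E,s)$ be the least number of balls $Q(\z,s)$ that cover $E$. For a
solution $u$ in $Q_1$, let $\cM(u)$ be the least integer $M\ge1$ such that
\begin{equation}\label{eq:M}
\cN\bigl(S(u)\cap Q_{1/M},s\bigr)\le Ms^{-n}\qquad\text{for all }0<s\le1,
\end{equation}
and put $\cM(u)=\infty$ if there is none. Inequality \eqref{eq:M} then holds
for every $M\ge\cM(u)$. Multiplying $u$ by a nonzero constant does not change
$\cM(u)$. Since $D_r$ maps $S(T_ru)$ onto $S(u)$ and multiplies distances by
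$r$,
\begin{equation}\label{eq:M-scaling}
\cM(u)\le C(r)\,\cM(T_ru)
\end{equation}
for every $r>0$ such that both functions are defined in $Q_1$.

Degrees and homogeneity are parabolic, so $t$ has degree two. For a constant
symmetric positive definite matrix $a$, a function is \emph{$a$-caloric} if
$\partial_tv=\Div(a\nabla v)$. We write $L_a^*=-\partial_t-\Div(a\nabla)$ and
use three standard facts.
\begin{itemize}[leftmargin=2em]
\item An $a$-caloric function $v$ in $Q_R$ is smooth, and analytic in $x$.
If $v(\cdot,0)\not\equiv0$, then $v=P+O(|\z|^{m+1})$ near $\bzero$, where
$P\ne0$ is a homogeneous $a$-caloric polynomial of some degree $m$. We call
$m$ the \emph{order} and $P$ the \emph{leading polynomial} of $v$.
\item An $a$-caloric function on $\R^{n+1}$ with $\|v\|_R\le CR^N$ for
$R\ge1$ is a polynomial of degree at most $N$ (Liouville's theorem).
\item An $a$-caloric polynomial $p$ is determined by $p(\cdot,0)$, because
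$\partial_t^kp=(\Div a\nabla)^kp$.
\end{itemize}

\section{Compactness and limits of singular points}\label{sec:compactness}

We rely on the following published results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item \textbf{H\"older estimate} \cite{Nash}. There are $\gamma\in(0,1)$ and
$C$, independent of $\eps$, such that every $\eps$-solution in $Q^-(\z,2r)$
satisfies
\[
\sup_{Q^-(\z,r)}|u|+r^\gamma[u]_{\gamma;Q^-(\z,r)}
\le C\Bigl(r^{-n-2}\int_{Q^-(\z,2r)}u^2\Bigr)^{1/2}.
\]
\item \textbf{Lipschitz estimate} (\cite[Theorem~1.2]{GS}, restated in
\cite[Theorem~2.6]{GS20}). The same right-hand side bounds
$r\sup_{Q^-(\z,r)}|\nabla u|$. The references assume unit periods, which a
fixed linear change of variables provides.
\item \textbf{Local regularity} \cite{Lieberman}. An $\eps$-solution has
$\partial_tu,\nabla^2u\in L^2_{\rm loc}$, and $\nabla u$ satisfies interior
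H\"older estimates that are uniform for $\eps\ge1$. Moreover
$|\chi|+|\nabla\chi|\le C$; see \cite[Section~2]{GS20}.
\item \textbf{Unique continuation} (\cite[Theorem~2(1)]{EFV}, rescaled and
with time reversed). Let $v$ solve $\partial_tv=\Div(A\nabla v)$ near the
closure of $Q^-((x,0),4h)$, where $A$ satisfies (A1) and (A2) with any
constants. If $v(\cdot,0)\not\equiv0$ in $B(x,h)$, then for some
$C_v<\infty$,
\[
\int_{B(x,2r)}v^2(\cdot,0)\le C_v\int_{B(x,r)}v^2(\cdot,0)
\qquad(0<r\le h/2).
\]
\end{enumerate}
By a covering argument, (F1) and (F2) give, for $\eps$-solutions in
$Q(\z,r)$,
\begin{equation}\label{eq:interior}
r^\gamma[u]_{\gamma;Q(\z,r/2)}+r\|\nabla u\|_{\z,r/2}\le C\|u\|_{\z,r}.
\end{equation}

The first lemma says that an $\eps$-solution is almost caloric, as a
distribution, when $\eps$ is very small or very large. Put
\begin{equation}\label{eq:omega}
\omega(\eps)=\min\{\eps^\gamma,\eps^{-1}\},\qquad\text{so that}\qquad
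\int_0^\infty\omega(\eps)\frac{\dd\eps}{\eps}<\infty.
\end{equation}

\begin{lemma}\label{lem:weak}
Let $u$ be an $\eps$-solution in $Q_1$ with matrix $A$. Put $a=I$ if
$\eps\le1$ and $a=A(\bzero)$ if $\eps>1$. Then
\[
\Bigl|\int u\,L_a^*\varphi\Bigr|\le C\omega(\eps)\|u\|_1\|\varphi\|_{C^3}
\qquad\text{for all }\varphi\in C_c^\infty(Q_{1/2}).
\]
\end{lemma}

\begin{proof}
We may take $\|u\|_1=\|\varphi\|_{C^3}=1$. By \eqref{eq:interior},
$[u]_\gamma$ and $|\nabla u|$ are at most $C$ in $Q_{1/2}$. If $\eps>1$, the
integral equals $\int(a-A_\eps)\nabla u\cdot\nabla\varphi$, and
$|a-A_\eps|\le C/\eps$ in $Q_1$.

Let $\eps\le1$. The adjoint correctors $\chi_k^*$ are the periodic mean-zero
solutions of $\partial_s\chi_k^*+\Div(A(e_k+\nabla\chi_k^*))=0$. After time
reversal, (F3) applies to them. Put
\[
g_k(x,t)=\eps\chi_k^*(x/\eps,t/\eps^2),\qquad b_k=A_\eps(e_k+\nabla g_k).
\]
Then $|g_k|\le C\eps$, $|b_k|\le C$ and $\partial_tg_k+\Div b_k=0$. Testing
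the equations of $\chi_i$ and $\chi_k^*$ against each other gives
$\int_YAe_i\cdot\nabla\chi_k^*=\int_YAe_k\cdot\nabla\chi_i$. Hence the mean of
$b_k$ over a period cell is $\bar b_k=\widehat A^Te_k$. Summing over $k$ from
now on, we get $\bar b_k\cdot\nabla\partial_k\varphi=\Delta\varphi$ from (A4).

Test \eqref{eq:main} with $\varphi+g_k\partial_k\varphi$. The terms in which
$g_k$ is not differentiated are $O(\eps)$, so
\[
\int\bigl[-u\,\partial_t\varphi
+(\nabla u\cdot b_k-u\,\partial_tg_k)\,\partial_k\varphi\bigr]=O(\eps).
\]
The expression in parentheses is $\Div(ub_k)$. Integration by parts therefore
gives
\[
\int u\,L_I^*\varphi
=\int(b_k-\bar b_k)\cdot u\nabla\partial_k\varphi+O(\eps).
\]
Tile $\R^{n+1}$ by period cells of $A_\eps$, each of diameter at most
$C\eps$. On each cell, $b_k-\bar b_k$ has mean zero and
$u\nabla\partial_k\varphi$ oscillates by at most $C\eps^\gamma$. The cells
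that meet $Q_{1/2}$ have bounded total volume, so the last integral is
$O(\eps^\gamma)$.
\end{proof}

The next lemma is the only place where (A5) is used.

\begin{lemma}\label{lem:compact}
Let $u_j$ be $\eps_j$-solutions with matrices $A_j$, defined and uniformly
bounded, for large $j$, on each compact subset of an open set $\Omega$.
Suppose that $\eps_j\to0$ or $\eps_j\to\infty$, and put $a_j=I$ or
$a_j=A_j(\bzero)$, respectively. Along a subsequence, $a_j\to a$ and $u_j$
converges locally uniformly in $\Omega$ to an $a$-caloric function $v$.
If $\z_j\in S(u_j)$ and $\z_j\to\z\in\Omega$, then $\z\in S(v)$.
\end{lemma}

\begin{proof}
The subsequence exists by \eqref{eq:interior}. For $Q(\z,r)\Subset\Omega$,
apply Lemma~\ref{lem:weak} to $T_{\z,r}u_j$. The constant matrix there is $I$
or $A_j(D_{1/\eps_j}\z)$, and it tends to $a$ by (A2). Thus $v$ is $a$-caloric
as a distribution, and hence classically.

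In the last assertion, clearly $v(\z)=0$. If $\eps_j\to\infty$, the gradients
converge locally uniformly by (F3), so $\nabla v(\z)=0$. If $\eps_j\to0$,
write $\z=(x_0,t_0)$ and $\xi=\nabla v(\z)$, and let $\chi^j$ be the
correctors of $A_j$. The functions
\[
h_j=u_j-\xi\cdot\bigl(x-x_0+\eps_j\chi^j(x/\eps_j,t/\eps_j^2)\bigr)
\]
are $\eps_j$-solutions. They converge locally uniformly to
$h=v-\xi\cdot(x-x_0)$, and $\|h\|_{\z,r}=O(r^2)$. Since $\nabla u_j(\z_j)=0$,
(A5) and \eqref{eq:interior} give, for every small $r$,
\[
\mu|\xi|\le\limsup_{j\to\infty}|\nabla h_j(\z_j)|
\le Cr^{-1}\|h\|_{\z,r}=O(r).
\]
Hence $\xi=0$.
\end{proof}

\section{Conservation of the leading polynomial}\label{sec:leading}

An upper bound of order $m$ on a range of scales forces the part of degree
$m$ to be asymptotically the same at both ends of the range.

\begin{proposition}\label{prop:leading}
Let $u_j$ be $\eps_j$-solutions that converge uniformly in $Q_1$ to $v$, and
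let $0<r_j\to0$. Assume that $\eps_j/r_j\to0$ or $\eps_j\to\infty$, and that,
for some $K$ and some integer $m\ge1$,
\begin{equation}\label{eq:growth}
\|u_j\|_r\le Kr^m\qquad(r_j\le r\le1).
\end{equation}
Let $P$ be the homogeneous part of degree $m$ in the Taylor series of $v$ at
$\bzero$. Then a subsequence of $w_j=r_j^{-m}T_{r_j}u_j$ converges locally
uniformly in $\R^{n+1}$ to a polynomial $P+q$ with $\deg q<m$. This polynomial
is $a$-caloric for some $a$.
\end{proposition}

\begin{proof}
We have $\|w_j\|_R\le KR^m$ for $1\le R\le1/r_j$. Lemma~\ref{lem:compact}
applies to $u_j$ and to $w_j$ with the same matrices $a_j$. Along a
subsequence, therefore, $a_j\to a$ and $w_j\to w$, where both $v$ and $w$ are
$a$-caloric. By Liouville's theorem $w$ is a polynomial of degree at most $m$.
An $a$-caloric polynomial is determined by its values at $t=0$, so it remains
to prove that
\begin{equation}\label{eq:same}
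\partial_x^\alpha w(\bzero)=\partial_x^\alpha v(\bzero)
\qquad\text{for every spatial multi-index with }|\alpha|=m.
\end{equation}

Fix $\alpha$ and, for the moment, $j$. Let
\[
\Gamma(x,t)=\frac{\exp\bigl(-a_j^{-1}x\cdot x/(4|t|)\bigr)}
{(4\pi|t|)^{n/2}(\det a_j)^{1/2}}\quad(t<0),\qquad \Gamma(x,t)=0\quad(t\ge0).
\]
This function is smooth away from $\bzero$ and homogeneous of degree $-n$,
and $L_{a_j}^*\Gamma=\delta_{\bzero}$. Take $\zeta\in C_c^\infty(Q_{1/2})$
equal to $1$ near $\bzero$ and independent of $j$. Define
\[
\phi_r=L_{a_j}^*\bigl[(1-\zeta\circ D_{1/r})\Gamma\bigr]
\in C_c^\infty(Q_{r/2}),\qquad
\ell_r(u)=(-1)^m\int u\,\partial_x^\alpha\phi_r.
\]
Since $\phi_1=\delta_{\bzero}-L_{a_j}^*(\zeta\Gamma)$ and
$\phi_r=r^{-n-2}\phi_1\circ D_{1/r}$, we have
\begin{equation}\label{eq:ell}
\ell_1(h)=\partial_x^\alpha h(\bzero)\ \text{ if $h$ is $a_j$-caloric in }Q_1,
\qquad\ell_{rs}(u)=\ell_s(r^{-m}T_ru).
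\end{equation}
Moreover $\partial_s\phi_s|_{s=1}=L_{a_j}^*\psi$, where
$\psi=(x\cdot\nabla\zeta+2t\,\partial_t\zeta)\Gamma$ belongs to
$C_c^\infty(Q_{1/2})$. Differentiating the second identity of \eqref{eq:ell}
at $s=1$ gives
\begin{equation}\label{eq:conservation}
r\frac{\mathrm d}{\mathrm dr}\ell_r(u_j)
=(-1)^m\int(r^{-m}T_ru_j)\,L_{a_j}^*\partial_x^\alpha\psi.
\end{equation}

The functions $\phi_1$ and $\psi$ depend continuously on $a_j$ in every $C^k$
norm. For $r_j\le r\le1$, the function $r^{-m}T_ru_j$ is an
$(\eps_j/r)$-solution bounded by $K$ in $Q_1$. For large $j$, the constant
matrix that Lemma~\ref{lem:weak} assigns to it is $a_j$. Hence
\eqref{eq:conservation} is at most $C_mK\omega(\eps_j/r)$ in absolute value,
and
\[
|\ell_1(u_j)-\ell_1(w_j)|=|\ell_1(u_j)-\ell_{r_j}(u_j)|
\le C_mK\int_{\eps_j}^{\eps_j/r_j}\omega(\eps)\frac{\dd\eps}{\eps}.
\]
The interval of integration escapes to $0$ or to $\infty$, so the right-hand
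side tends to zero by \eqref{eq:omega}. By the first identity of
\eqref{eq:ell}, with $a$ in place of $a_j$, the left-hand side tends to
$|\partial_x^\alpha v(\bzero)-\partial_x^\alpha w(\bzero)|$. This proves
\eqref{eq:same}.
\end{proof}

\section{Invariant subspaces and packing}\label{sec:geometry}

A \emph{parabolic subspace} of dimension $d$ is a set $V=W\times\{0\}$ with
$\dim W=d$, or $V=W\times\R$ with $\dim W=d-2$, where $W\subset\R^n$ is a
linear subspace. For $\z\in V$, the Lebesgue measure of $V\cap Q(\z,r)$ in $V$
is a constant multiple of $r^d$; when $d=0$ we use counting measure. The
orthogonal projection $\pi$ onto $V$ commutes with $D_r$ and does not
increase $|\z|$.

The following dichotomy is known (compare \cite{Han94} and
\cite[Lemma~6.1]{Chen}). We include its proof.

\begin{lemma}\label{lem:spine}
Let $P\ne0$ be a homogeneous $a$-caloric polynomial of degree $m\ge2$. Then
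\[
V=\{\z:\ \|P\|_{\z,r}=O(r^m)\text{ as }r\to0\}
\]
is a parabolic subspace of dimension $d\le n$. If $d=n$, then $S(P)=V$.
\end{lemma}

\begin{proof}
The polynomial $P(\z+\cdot)-P$ has degree less than $m$, so $\z\in V$ exactly
when $P(\z+\cdot)=P$. Thus $V$ is an additive group, and it is invariant under
all $D_r$ by homogeneity. Together with $(x,t)$ it contains
$D_2(x,t)-2(x,t)=(0,2t)$. It therefore contains all real multiples of $(0,t)$
and of $(x,0)$. So $V$ is a parabolic subspace, with some spatial part $W$.

Suppose $d\ge n$. An $a$-caloric function independent of $x$ is constant, so
$W\ne\R^n$. Therefore $V=W\times\R$ and $n-\dim W\le2$. After a linear change
of $x$, the polynomial $P$ is a harmonic function of $n-\dim W$ spatial
variables. One variable is impossible because $m\ge2$. Hence $d=n$ and
$P=\operatorname{Re}\bigl(c(x_1+ix_2)^m\bigr)$ with $c\ne0$. Its singular set
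is $\{x_1=x_2=0\}=V$.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $V$ be a parabolic subspace of dimension $d\le n$. Put $\theta=1$ if
$d<n$ and $\theta=0$ if $d=n$. Let $F\subset Q_1$ be finite, let
$\rho:F\to(0,1]$ and $M\ge1$, and suppose that
\begin{equation}\label{eq:packing}
\frac{\rho(\z')}M\le|\z-\z'|
\le M\bigl(|\pi(\z-\z')|+\rho(\z)+\theta\rho(\z')\bigr)
\end{equation}
for all distinct $\z,\z'\in F$. Then $\sum_{\z\in F}\rho(\z)^n\le C(n,M)$.
\end{lemma}

\begin{proof}
Let $U_{\z}=V\cap Q(\pi\z,\rho(\z)/(4M^2))$, a subset of $V\cap Q_2$. Suppose
that $U_{\z}$ meets $U_{\z'}$, where $\z\ne\z'$ and $\rho(\z)\le\rho(\z')$.
Then $|\pi(\z-\z')|\le\rho(\z')/(2M^2)$, so
\begin{equation}\label{eq:overlap}
\frac{\rho(\z')}M\le|\z-\z'|
\le\frac{\rho(\z')}{2M}+M\rho(\z)+\theta M\rho(\z')\le3M\rho(\z').
\end{equation}
For $k\ge0$ let $F_k=\{\z\in F:2^{-k-1}<\rho(\z)\le2^{-k}\}$. By
\eqref{eq:overlap}, the points $\z\in F_k$ for which $U_{\z}$ contains a given
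point have mutual distances between $2^{-k-1}/M$ and $3M2^{-k}$. So there are
at most $C(n,M)$ of them.

If $d<n$, integration over $V\cap Q_2$ gives $\sum_{F_k}\rho^d\le C$. Hence
$\sum_F\rho^n\le C\sum_k2^{-k}$.

If $d=n$, then $\theta=0$, and \eqref{eq:overlap} also gives
$\rho(\z')\le2M^2\rho(\z)$. The sets $U_{\z}$ that contain a given point thus
come from a bounded number of the classes $F_k$. The whole family therefore
has bounded overlap, and integration gives $\sum_F\rho^n\le C$.
\end{proof}

\section{Covering and the measure bounds}\label{sec:cover}

A sequence of $\eps_j$-solutions $u_j$ in $Q_2$ is called \emph{bad} if
\[
\begin{gathered}
\eps_j\to\eps_*\in[0,\infty],\qquad
u_j\to v\ \text{ locally uniformly in }Q_2,\\
v(\cdot,0)\not\equiv0\ \text{ in }B_2,\qquad\cM(u_j)\to\infty.
\end{gathered}
\]
The value $\cM(u_j)=\infty$ is allowed. We call $\eps_*$ the \emph{type} of
the sequence. If the type is $0$ or $\infty$, then $v$ is $a$-caloric by
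Lemma~\ref{lem:compact}, and we call the order of $v$ the \emph{order} of the
sequence. We shall show that bad sequences do not exist.

\subsection{Stopping scales and reduction of the order}

\begin{proposition}\label{prop:descent}
Suppose that there is a bad sequence of type $\eps_*\in\{0,\infty\}$ and order
$m$. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item there is a bad sequence of type $\eps_*$ and order less than $m$;
\item $\eps_*=0$, and there is a bad sequence with type in $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_j\to v$ be the given sequence and $P$ the leading polynomial of $v$.
Since $\cM(u_j)\to\infty$, there are points of $S(u_j)$ tending to $\bzero$.
Lemma~\ref{lem:compact} gives $\bzero\in S(v)$, so $m\ge2$. Let $V$ be the
subspace of Lemma~\ref{lem:spine}, with $\pi$ and $\theta$ as in
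Lemma~\ref{lem:packing}. We assume that (i) and (ii) both fail, and show that
$\cM(u_j)$ is bounded for large $j$. This will be a contradiction.

\medskip
\emph{Step 1. Stopping scales.}
Fix $K$ such that $\|v\|_r\le(K-1)r^m$ for $0<r\le1$. Then $\|P\|_1\le K-1$.
Put $\sigma_j=\eps_j$ if $\eps_*=0$, and $\sigma_j=0$ if $\eps_*=\infty$. For
$\z\in Q_{1/2}$ define
\begin{equation}\label{eq:rho}
\rho_j(\z)=\min\bigl\{\rho\ge\sigma_j:\
\|u_j\|_{\z,r}\le Kr^m\text{ whenever }\rho<r\le1\bigr\}.
\end{equation}
The inequality in \eqref{eq:rho} holds as soon as
$r^m\ge\|T_{\z,1}u_j-v\|_1$. Consequently
\begin{equation}\label{eq:rho-small}
\rho_j(\z)\to0\qquad\text{as }(j,\z)\to(\infty,\bzero).
\end{equation}
If $0<\rho_j(\z)<1$, then by continuity in $r$ the inequality also holds at
$r=\rho_j(\z)$. It is an equality there if $\rho_j(\z)>\sigma_j$.

Far above the stopping scale, blow-ups equal $P$. Precisely, suppose that
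$\z_j\to\bzero$, $r_j\to0$ and $\rho_j(\z_j)/r_j\to0$ along a subsequence.
Then, along a further subsequence,
\begin{equation}\label{eq:to-P}
r_j^{-m}T_{\z_j,r_j}u_j\to P\qquad\text{locally uniformly in }\R^{n+1}.
\end{equation}
Indeed, if $\eps_*=0$, then $\eps_j/r_j\le\rho_j(\z_j)/r_j\to0$. So for either
type Proposition~\ref{prop:leading} applies to $T_{\z_j,1}u_j$, and it gives a
limit $P+q$ with $\deg q<m$. By \eqref{eq:rho}, $\|P+q\|_r\le Kr^m$ for every
$r>0$. Hence $q=0$.

\medskip
\emph{Step 2. The estimate inside a stopping ball.}
We claim that, for every large integer $M$,
\begin{equation}\label{eq:inside}
\cM\bigl(T_{\z,\rho_j(\z)}u_j\bigr)\le M
\qquad\text{if }j\ge M,\ \z\in Q_{1/M},\ \rho_j(\z)>0.
\end{equation}
Otherwise, along a subsequence, there are $\z_j\to\bzero$ with
$s_j=\rho_j(\z_j)>0$ such that
\[
w_j=s_j^{-m}T_{\z_j,s_j}u_j\qquad\text{satisfies}\qquad\cM(w_j)\to\infty.
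\]
Here $s_j\to0$, and $\|w_j\|_R\le KR^m$ for $1\le R\le1/s_j$. By
\eqref{eq:interior} we may assume that $w_j\to w$ locally uniformly in
$\R^{n+1}$. We may also assume that the parameters $\eps_j/s_j$ have a limit
$\eps'$. Either $\eps'=\eps_*$, or $\eps_*=0<\eps'\le1$.

Suppose that $\eps'=\eps_*$. Then $s_j>\sigma_j$ for large $j$, so
$\|w\|_1=K>\|P\|_1$. By Proposition~\ref{prop:leading}, $w=P+q$ is an
$a$-caloric polynomial with $\deg q<m$. It follows that $q\ne0$, so $w$ has
order less than $m$. Thus $(w_j)$ is a bad sequence as in (i), which was
excluded.

Suppose that $\eps_*=0<\eps'$. If $w(\cdot,0)\equiv0$ in $\R^n$, choose
$R_j\to\infty$ so slowly that $R_js_j\to0$ and
$\sup_{B_{R_j}}|w_j(\cdot,0)|\to0$. Then \eqref{eq:to-P} with $r_j=R_js_j$
gives $P(\cdot,0)=0$ in $B_1$, which is impossible. So $w(\cdot,0)\not\equiv0$
in some ball $B_R$. By \eqref{eq:M-scaling}, $(T_Rw_j)$ is a bad sequence of
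type $\eps'/R$. This is (ii), which was also excluded.

\medskip
\emph{Step 3. A cone condition.}
We claim that, for every large integer $M$, all $j\ge M$ and all
$\z,\z'\in S(u_j)\cap Q_{1/M}$,
\begin{equation}\label{eq:cone}
|\z-\z'|\le M\bigl(|\pi(\z-\z')|+\rho_j(\z)+\theta\rho_j(\z')\bigr).
\end{equation}
Otherwise, along a subsequence, there are $\z_j,\z_j'\in S(u_j)$ tending to
$\bzero$ such that $r_j=|\z_j-\z_j'|>0$ and
\[
|\pi(\z_j-\z_j')|+\rho_j(\z_j)+\theta\rho_j(\z_j')=o(r_j).
\]
By \eqref{eq:to-P} we may assume that $w_j=r_j^{-m}T_{\z_j,r_j}u_j\to P$. We
may also assume that $\y_j=D_{1/r_j}(\z_j'-\z_j)\to\y$. Then $|\y|=1$ and
$\pi\y=\bzero$, so $\y\notin V$.

If $\theta=0$, we use $\y_j\in S(w_j)$. The parameters $\eps_j/r_j$ tend to
$\eps_*$, so Lemmas~\ref{lem:compact} and \ref{lem:spine} give
$\y\in S(P)=V$. If $\theta=1$, we use $\rho_j(\z_j')=o(r_j)$. For each $r>0$
it gives $\|w_j\|_{\y_j,r}\le Kr^m$ for large $j$. Hence
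$\|P\|_{\y,r}\le Kr^m$, and again $\y\in V$. Both cases are contradictory.

\medskip
\emph{Step 4. The cover.}
Fix $M\ge2$ so large that \eqref{eq:inside} and \eqref{eq:cone} hold and, by
\eqref{eq:rho-small}, that $\rho_j<1$ on $Q_{1/M}$ for $j\ge M$. Let $j\ge M$
and $0<s\le1$. Put
\[
E=S(u_j)\cap Q_{1/M},\qquad\rho(\z)=\max\{\rho_j(\z),s\}.
\]
Vitali's covering lemma gives a set $F\subset E$ such that the balls
$Q(\z,\rho(\z)/(5M))$, $\z\in F$, are disjoint and the balls
$Q(\z,\rho(\z)/M)$ cover $E$. The set $F$ is finite because $\rho\ge s$.
Disjointness and \eqref{eq:cone} give \eqref{eq:packing} with $5M$ in place of
$M$.

Each set $E\cap Q(\z,\rho(\z)/M)$ is covered by at most $M(\rho(\z)/s)^n$
balls of radius $s$. Indeed, one ball suffices if $\rho(\z)=s$, and otherwise
this is \eqref{eq:inside} after rescaling. Lemma~\ref{lem:packing} now yields
\[
\cN(E,s)\le Ms^{-n}\sum_{\z\in F}\rho(\z)^n\le C(n,M)s^{-n}.
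\]
The constant is independent of $j$ and $s$. Thus $\cM(u_j)$ is bounded for
$j\ge M$.
\end{proof}

\subsection{Parameters of order one}

One more blow-up reduces the remaining types to type $\infty$. This is the
only use of (F4).

\begin{lemma}\label{lem:middle}
If there is a bad sequence with type in $(0,\infty)$, then there is one of
type $\infty$.
\end{lemma}

\begin{proof}
Let $u_j\to v$ be the given sequence, of type $\eps_*$. Along a subsequence,
the coefficients $A_j\circ D_{1/\eps_j}$ converge locally uniformly. Their
limit satisfies (A1), and (A2) with constant $L_A/\eps_*$. The gradients
$\nabla u_j$ are locally uniformly bounded, so $v$ solves the limit equation
in $Q_2$.

If $v(\cdot,0)$ vanishes near a point $x\in B_2$, then by (F4) it vanishes in
$B(x,h)$ for every $h<(2-|x|)/4$. The set of such points $x$ is therefore open
and closed in $B_2$. It is not all of $B_2$, so it is empty. Thus (F4) applies
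at $x=0$, and iterating it gives an $N$ such that $r^{-N}\|v\|_r\to\infty$ as
$r\to0$.

Let $r_k$ maximize $r^{-N}\|v\|_r$ over $[1/k,1]$, and put
$c_k=\|v\|_{r_k}>0$. Then $r_k\to0$, and $\|v\|_{Rr_k}\le R^Nc_k$ for
$1\le R\le1/r_k$. By \eqref{eq:M-scaling} we can choose $j_k\to\infty$ such
that $\|u_{j_k}-v\|_1\le c_k/k$ and such that
$w_k=c_k^{-1}T_{r_k}u_{j_k}$ has $\cM(w_k)\ge k$. The parameters
$\eps_{j_k}/r_k$ tend to $\infty$, and
\[
\|w_k\|_1\to1,\qquad\|w_k\|_R\le R^N+1\quad(1\le R\le1/r_k).
\]
By Lemma~\ref{lem:compact} and Liouville's theorem, a subsequence converges
to a nonzero $a$-caloric polynomial. Such a polynomial does not vanish
identically on $B_2\times\{0\}$, so this subsequence is bad.
\end{proof}

\begin{corollary}\label{cor:none}
There are no bad sequences.
\end{corollary}

\begin{proof}
A bad sequence of type $\infty$ and least order would contradict
Proposition~\ref{prop:descent}, so that type does not occur. By
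Lemma~\ref{lem:middle}, no type in $(0,\infty)$ occurs. A bad sequence of type
$0$ and least order would now contradict Proposition~\ref{prop:descent} as
well.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:minkowski}]
Put $f(\sigma)=\|u_\eps(\cdot,\sigma)\|_{L^2(B_{1/2})}$ and normalize $u_\eps$
so that $f(4)=1$. By \eqref{eq:rough} at $\sigma=4$ and (F1), the $C^\gamma$
norm of $u_\eps$ in $Q_2$ is at most $C(\Theta_0)$. Next, (F1) in
$Q^-((0,\sigma),2)$ and \eqref{eq:rough} give
\[
|f(\sigma)-f(\sigma-\tau)|\le C\tau^{\gamma/2}\Theta_0^{1/2}f(\sigma)
\qquad(|\sigma|\le4,\ 0\le\tau<1).
\]
So $f(\sigma-\tau)\ge f(\sigma)/2$ for $0\le\tau\le\tau_0(\Theta_0)$.
Iterating backward from $\sigma=4$, we find that $f\ge c(\Theta_0)>0$ on
$[-4,4]$.

Consider the family of all functions $T_{\z,1/2}u_\eps$, where
$\z=(x,t)\in Q_{1/2}$ and $u_\eps$ is any normalized solution as above, for
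any $\eps$ and $A$. Since $Q(\z,1)\subset Q_2$, this family is bounded and
equicontinuous in $Q_2$. Since $B_{1/2}\subset B(x,1)$, each member has
$L^2(B_2)$ norm at least $c(\Theta_0)$ at time zero. Any sequence in the
family with $\cM\to\infty$ would therefore have a bad subsequence. By
Corollary~\ref{cor:none}, there is $M=M(\Theta_0)$ such that $\cM\le M$ on the
whole family. In other words,
\[
\cN\bigl(S(u_\eps)\cap Q(\z,1/(2M)),r/2\bigr)\le Mr^{-n}
\qquad(\z\in Q_{1/2},\ 0<r\le1).
\]
Covering $Q_{1/2}$ by $C(n,M)$ of the balls $Q(\z,1/(2M))$, we obtain
\begin{equation}\label{eq:final}
\cN(E_\eps,r)\le C(\Theta_0)r^{-n}\qquad(0<r\le1).
\end{equation}
If balls of radius $r$ cover $E_\eps$, then the concentric balls of radius
$2r$ cover $Q(E_\eps,r)$. Each of these has $\mathcal H_P^{n+2}$ measure
$C_nr^{n+2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
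By \eqref{eq:final},
\[
\mathcal H_P^n(E_\eps)\le\liminf_{r\to0}(2r)^n\cN(E_\eps,r)\le C(\Theta_0).
\qedhere
\]
\end{proof}

\end{document}
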